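\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RFRS}{\mathrm{RFRS}}
\newcommand{\RFRp}{\mathrm{RFR}\mathnormal{p}}
\newcommand{\PB}{\mathrm{PB}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short proof that pure braid groups are $\RFRS$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36, 20E26, 20F28}
\keywords{Pure braid groups, $\RFRS$ groups, $\RFRp$ groups,
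basis-conjugating automorphisms}

\begin{document}

\begin{abstract}
In response to a question of Agol, Wu and Ye showed that pure braid groups are
$\RFRS$, and even $\RFRp$ for every prime $p$. We prove their theorem by a single
induction on the length of a word in a free group. The only input from braid
theory is the faithfulness of Artin's action. The argument applies to the whole
group of basis-conjugating automorphisms of a free group, and to its analogue for
right-angled Artin groups.
\end{abstract}

\maketitle

\section*{Introduction}

Agol \cite{Agol08} introduced \emph{residually finite rationally solvable}
($\RFRS$) groups in order to fiber finite covers of $3$-manifolds, and Kielak
\cite{Kielak20} later proved an algebraic fibering theorem for them. A finitely
generated group $G$ is $\RFRS$ if it has normal subgroups of finite index
$G=G_0\geq G_1\geq\cdots$ satisfying
\[
\bigcap_{k\geq0}G_k=1
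\qquad\text{and}\qquad
\ker\bigl(G_k\to H_1(G_k;\bQ)\bigr)\leq G_{k+1}\quad\text{for all }k.
\]
If, for a prime $p$, the chain can be chosen with every $G_k/G_{k+1}$ an
elementary abelian $p$-group, then $G$ is called $\RFRp$. This refinement is due
to Koberda and Suciu \cite[\S 2.1]{KS20}.

Whether braid groups have the $\RFRS$ property was asked in
\cite[Question 11]{Agol14}. Wu and Ye observed that $B_n$ does not when $n\geq5$,
and settled the virtual form of the question with the following
theorem.\footnote{The paper \cite{WY26} has since been retitled \emph{Pure braid
groups are RFRS but not virtually special}. We have not seen the revised text.
Our references and comparisons are to the version with the original title.}

\begin{athm}[Wu--Ye \cite{WY26}]\label{athm:braid}
For every $n\geq 1$ and every prime $p$, the pure braid group $\PB_n$ is $\RFRp$.
In particular, it is $\RFRS$.
\end{athm}

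The purpose of this note is to give a short algebraic proof. For a free group $F$
with a finite basis $X$, let $P(X)$ be the group of automorphisms of $F$ that send
each element of $X$ to a conjugate of itself. This \emph{basis-conjugating} group
is finitely generated \cite{McCool86}, and Artin's action embeds $\PB_n$ in it
when $|X|=n$. We obtain Theorem~\ref{athm:braid} as a special case of the
following.

\begin{athm}\label{athm:conj}
Every finitely generated subgroup of $P(X)$, including $P(X)$ itself, is $\RFRp$
for every prime $p$.
\end{athm}

The proof in \cite{WY26} is an induction on the number of strands, through the
Fadell--Neuwirth splitting. At each stage, a curve on a planar surface is put in
minimal position and lifted to cyclic covers dual to arcs until it is nonzero in
homology. (Malestein and Putman \cite{MP10} had used covers to remove
self-intersections, and towers of cyclic covers of genus zero occur in the work of
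Anderson and Ihara \cite{AI88}.) A second descent makes the homology class nonzero
modulo $p$. The mapping classes are lifted alongside the curve, and the resulting
partial towers of semidirect products are then assembled into one chain.

We owe to \cite{WY26} the plan of descending through such covers, and the idea of
controlling the lifted action by integral characters. The subgroup $K$ of
\S\ref{sec:cover} is the algebraic form of their arc-cyclic cover, and our
characters $e_z$ correspond to their boundary characters $e_C$. The filtration we
use is that of Koberda and Suciu, who proved that free groups are $\RFRp$ by
considering lengths of loops in it \cite[\S 4.1]{KS20}. The simplification comes
from working in $P(X)$ and measuring an automorphism by the \emph{length of one
conjugating word}. The first letter of this word tells us which cover to take, and
that letter disappears in the cover. The proof then needs no surfaces, semidirect
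products, partial towers or induction on $n$, and the argument modulo $p$ is no
longer a separate step.

In \S\ref{sec:filtration} we recall the standard $\RFRp$ filtration. In
\S\ref{sec:cover} we prove two lemmas about a subgroup of index $p$ in $F$: words
become shorter in it, and automorphisms in the first term of the filtration
restrict to basis-conjugating automorphisms of it. These give
Theorems~\ref{athm:braid} and~\ref{athm:conj} in \S\ref{sec:braid}. The last
section is not needed for the proof. There we extend Theorem~\ref{athm:conj} to
right-angled Artin groups and recover the curve lifting theorem of \cite{WY26}.

\section{The standard $\RFRp$ filtration}\label{sec:filtration}

Fix a prime $p$ for the rest of the paper. For any group $G$, put
\[
D(G)=\{g\in G:\ \chi(g)\in p\bZ\ \text{ for every homomorphism }
\chi\colon G\to\bZ\}.
\]
Set $D^0(G)=G$ and $D^{k+1}(G)=D(D^k(G))$. For finitely generated $G$, this is the
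filtration of \cite[Lemma 2.1]{KS20}.

\begin{lem}\label{lem:filtration}
Let $G$ be a group.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every homomorphism $\varphi\colon G\to H$ maps $D^k(G)$ into $D^k(H)$.
\item If $G$ is finitely generated and $\bigcap_k D^k(G)=1$, then $G$ is $\RFRp$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k=1$, part (i) holds because $\chi\circ\varphi\in\Hom(G,\bZ)$ whenever
$\chi\in\Hom(H,\bZ)$. The general case follows by iteration. In particular, each
$D^k(G)$ is normal in $G$.

If $H$ is finitely generated, then $\Hom(H,\bZ)$ has a finite basis
$\chi_1,\dots,\chi_b$, and $D(H)$ is the kernel of the induced map
$H\to(\bZ/p)^b$. So $H/D(H)$ is a finite elementary abelian $p$-group, and $D(H)$
is again finitely generated. Moreover, $D(H)$ contains the kernel of
$H\to H_1(H;\bQ)$, since every $\chi_i$ vanishes on that kernel. Applying this to
$H=G,\,D(G),\,D^2(G),\dots$ proves (ii).
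\end{proof}

\section{A subgroup of index $p$}\label{sec:cover}

Let $F$ be free with a finite basis $X$, and write $|w|_X$ for word length. Fix
$x\in X$, let $\lambda\colon F\to\bZ$ be the exponent sum of $x$, and put
$K=\lambda^{-1}(p\bZ)$. Schreier's theorem \cite[Chapter I, \S3]{LS77}, applied to
the transversal $1,x,\dots,x^{p-1}$, says that $K$ is free with basis
\begin{equation}\label{eq:basis}
X'=\{x^p\}\cup\{x^izx^{-i}:\ z\in X\setminus\{x\},\ 0\leq i<p\}.
\end{equation}
Note that $X'$ contains $X\setminus\{x\}$.

\begin{lem}[Shortening]\label{lem:short}
If $w\in K$ and the reduced word for $w$ begins with the letter $x$, then
$|w|_{X'}<|w|_X$.
\end{lem}

\begin{proof}
Let $w=a_1\cdots a_\ell$ be the reduced word, and let $i_j\in\{0,\dots,p-1\}$ be
the residue of $\lambda(a_1\cdots a_j)$ modulo $p$. Since $i_0=i_\ell=0$, we have
\[
w=\prod_{j=1}^{\ell}x^{i_{j-1}}a_jx^{-i_j}.
\]
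If $a_j=z^{\pm1}$ with $z\neq x$, the $j$-th factor is
$(x^{i_j}zx^{-i_j})^{\pm1}$. If $a_j=x^{\pm1}$, it is $1$ or $x^{\pm p}$. So every
factor has $X'$-length at most one, and the first factor is $xx^{-1}=1$.
\end{proof}

\begin{lem}[Restriction]\label{lem:restrict}
Let $\alpha\in D(P(X))$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $z\in X\setminus\{x\}$ and $\alpha(z)=u^{-1}zu$, then $u\in K$.
\item We have $\alpha(K)=K$ and $\alpha|_K\in P(X')$.
\end{enumerate}
Thus restriction to $K$ is a homomorphism $D(P(X))\to P(X')$.
\end{lem}

\begin{proof}
Every element of $P(X)$ preserves $\lambda$, and hence $K$.

(i) For $\beta\in P(X)$, write $\beta(z)=v^{-1}zv$ and set
$e_z(\beta)=\lambda(v)$. This does not depend on the choice of $v$, because
$\lambda$ vanishes on the centralizer $\langle z\rangle$ of $z$. If $\gamma\in P(X)$
and $\gamma(z)=s^{-1}zs$, then
\[
\beta\gamma(z)=\bigl(v\beta(s)\bigr)^{-1}z\,\bigl(v\beta(s)\bigr),
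\qquad
\lambda\bigl(v\beta(s)\bigr)=\lambda(v)+\lambda(s).
\]
So $e_z\colon P(X)\to\bZ$ is a homomorphism. By the definition of $D$, the integer
$\lambda(u)=e_z(\alpha)$ is divisible by $p$.

(ii) For every $z\in X$ we can write $\alpha(z)=u^{-1}zu$ with $u\in K$. For
$z\neq x$ this is (i), and for $z=x$ we replace $u$ by $x^{-\lambda(u)}u$. Each
$t\in X'$ has the form $gz^mg^{-1}$ with $g\in F$, $z\in X$ and $m\in\{1,p\}$.
Then
\[
\alpha(t)=h^{-1}th,\qquad\text{where } h=g\,u\,\alpha(g)^{-1}.
\]
Since $\lambda(h)=\lambda(u)$, the element $h$ lies in $K$.
\end{proof}

\section{Pure braid groups}\label{sec:braid}

\begin{prop}[Short conjugators]\label{prop:main}
Let $\alpha\in D^k(P(X))$ and $y\in X$. If $\alpha(y)=w^{-1}yw$ with
$|w|_X\leq k$, then $\alpha(y)=y$.
\end{prop}

\begin{proof}
We use induction on $k$, for all free groups and finite bases at once. For $k=0$
we have $w=1$.

Let $k\geq1$. Deleting an initial power of $y$ from $w$ does not change
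$w^{-1}yw$. So we may assume that $w\neq1$ and that its reduced word begins with
$x^{\pm1}$ for some $x\in X\setminus\{y\}$. Replacing $x$ by $x^{-1}$ in the basis
changes neither $P(X)$ nor word length, so we may assume that $w$ begins with $x$.
Form $K$ and $X'$ from this letter, and note that $y\in X'$.

By Lemma~\ref{lem:restrict}(i) we have $w\in K$, and Lemma~\ref{lem:short} gives
$|w|_{X'}\leq k-1$. Since $\alpha\in D^{k-1}\bigl(D(P(X))\bigr)$,
Lemma~\ref{lem:filtration}(i), applied to the restriction homomorphism, gives
$\alpha|_K\in D^{k-1}(P(X'))$. The inductive hypothesis for $\alpha|_K$, $y$ and
$w$ now shows that $\alpha(y)=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{athm:conj}]
Let $G\leq P(X)$ be finitely generated and let $\alpha\in\bigcap_kD^k(G)$. By
Lemma~\ref{lem:filtration}(i), $\alpha$ lies in $D^k(P(X))$ for every $k$. Taking
$k$ large in Proposition~\ref{prop:main}, we see that $\alpha$ fixes every
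$y\in X$, so $\alpha=1$. Lemma~\ref{lem:filtration}(ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{athm:braid}]
Let $X=\{x_1,\dots,x_n\}$. By Artin's theorem (\cite{Artin47}; see also
\cite[Corollary 1.8.3]{Birman74}), the formulas
\[
\sigma_i\colon\quad x_i\mapsto x_ix_{i+1}x_i^{-1},\qquad x_{i+1}\mapsto x_i,
\qquad x_j\mapsto x_j\quad(j\neq i,i+1)
\]
define a faithful action of $B_n$ on $F$. The generator $\sigma_i$ permutes the
conjugacy classes of $x_1,\dots,x_n$ by the transposition $(i\ \,i+1)$, so $\PB_n$
embeds in $P(X)$. It is finitely generated, being of finite index in $B_n$. Now
apply Theorem~\ref{athm:conj}.
\end{proof}

\begin{rem}
The proof is effective. If a pure braid sends some $x_j$ to $w^{-1}x_jw\neq x_j$,
then it lies outside $D^{k}(\PB_n)$ for $k=|w|_X$, whatever the values of $n$ and
$p$.
\end{rem}

\section{Two further applications}\label{sec:further}

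\subsection{Right-angled Artin groups}
Let $A$ be a right-angled Artin group with a finite standard generating set $X$.
Let $P_A(X)$ be the group of automorphisms of $A$ that send each element of $X$ to
a conjugate of itself. For $x\in X$, define $\lambda$ and $K$ as in
\S\ref{sec:cover}. We need two known facts.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The centralizer of $z\in X$ is generated by the elements of $X$ that commute
with $z$ \cite{Servatius89}.
\item The group $K$ is a right-angled Artin group whose standard generating set is
the set $X'$ of \eqref{eq:basis}, with repeated elements counted once
\cite[Lemma 1]{Bell11}.
\end{enumerate}

\begin{thm}
Every finitely generated subgroup of $P_A(X)$ is $\RFRp$.
\end{thm}

\begin{proof}
We list the changes to \S\S\ref{sec:cover}--\ref{sec:braid}. Lemma~\ref{lem:short}
holds with the same proof whenever some shortest word for $w$ begins with $x$. In
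Lemma~\ref{lem:restrict}, define $e_z$ only for those $z$ that do not commute with
$x$. By (a), $\lambda$ vanishes on the centralizer of such a $z$, so part (i) holds
for it. If $z$ commutes with $x$, we may replace $u$ by $x^{-\lambda(u)}u$, so part
(ii) holds as well.

By (b), the induction in Proposition~\ref{prop:main} can be run over all finitely
generated right-angled Artin groups at once. In the inductive step, take a
shortest word for $w$ and delete initial letters as long as they commute with $y$.
If a letter remains, the first one does not commute with $y$, and the step goes
through as written. The proof of Theorem~\ref{athm:conj} is unchanged.
\end{proof}

\subsection{Lifting curves on planar surfaces}
Following \cite{WY26}, call a cover of a compact oriented surface an
\emph{arc-cyclic $p$-cover} if it is defined by the intersection number modulo $p$
with a properly embedded arc between two different boundary circles. The second
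theorem in the introduction of \cite{WY26} also follows from
Lemma~\ref{lem:short}.

\begin{thm}[Wu--Ye]
Let $S$ be a compact connected oriented surface of genus zero with nonempty
boundary, and let $1\neq f\in\pi_1(S)$. There is a tower
$S_r\to\dots\to S_0=S$ of arc-cyclic $p$-covers, all of genus zero, such that
$f\in\pi_1(S_r)$ and $[f]\neq0$ in $H_1(S_r;\bZ/p)$.
\end{thm}

\begin{proof}
Fix a boundary circle $C$. Choose disjoint arcs, one from $C$ to each of the other
boundary circles, that cut $S$ into a disk, and let $X$ be the dual basis of
$\pi_1(S)$. We use induction on $|f|_X$. If $[f]\neq0$ in $H_1(S;\bZ/p)$, which is
the case when $|f|_X=1$, take $r=0$.

Otherwise, orient the arcs so that $f$ begins with a letter $x\in X$, dual to the
arc $a$. Then $f\in K=\pi_1(S_1)$, where $S_1$ is the arc-cyclic cover defined by
$a$. It consists of $p$ copies of $S$ cut along $a$, numbered $0,\dots,p-1$ and
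glued cyclically. In $S_1$, take all lifts of the arcs other than $a$, together
with the lift of $a$ that leads from copy $p-1$ to copy $0$. These arcs cut $S_1$
into a disk, and their dual basis is $X'$. The preimage of $C$ is connected, and
exactly one of these arcs joins it to each of the other boundary circles. Hence
$S_1$ has Euler characteristic $1-|X'|$ and $|X'|+1$ boundary circles, so it has
genus zero. As $|f|_{X'}<|f|_X$ by Lemma~\ref{lem:short}, the inductive hypothesis
applies to $S_1$.
\end{proof}

\end{document}
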